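\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\Nrrb}{\mathcal{N}_{\mathsf{rrb}}}
\DeclareMathOperator{\conv}{conv}

\title{Quadratically many empty red-red-blue triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that any $n \ge 2$ red and $m \ge 1$ blue points in general position in the plane span $\Omega\bigl(n \cdot \min(n,m)\bigr)$ empty red-red-blue triangles, and that this order is best possible for all $n$ and $m$. For $m \ge n$ this raises the known bound from $\Omega(n^{3/2})$ to the conjectured $\Omega(n^2)$.
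\end{abstract}

\section{Introduction}

\paragraph{Counting holes.} Let $P$ be a finite planar point set \emph{in general position}, meaning that no line contains three of its points. A \emph{$k$-hole} of $P$ is a convex $k$-gon that has its vertices in $P$ and contains no further point of $P$. Every large enough $P$ has a $6$-hole, by theorems of Gerken \cite{gerken} and Nicol\'as \cite{nicolas}, while Horton \cite{horton} built arbitrarily large sets without $7$-holes.

A $3$-hole is also called an \emph{empty triangle}. Katchalski and Meir \cite{katchalski_meir} and B\'ar\'any and F\"uredi \cite{barany_furedi} showed that the least number of empty triangles among $n$ points is $\Theta(n^2)$. The same order is expected for $5$-holes, where Astudillo-Marb\'an and Sol\'e-Pi \cite{astudillo_sole} recently reached $\Omega(n^{20/11})$.

\paragraph{Empty triangles in two colors.} Now let $P$ be the disjoint union of a set $R$ of red points and a set $B$ of blue points. One may ask how many empty triangles of a given color pattern are forced. For monochromatic triangles, Aichholzer et al.~\cite{aichholzer_etal} obtained $\Omega(|P|^{5/4})$, and Pach and T\'oth \cite{pach_toth} obtained $\Omega(|P|^{4/3})$.

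This note concerns \emph{red-red-blue} triangles, which have two vertices in $R$ and one in $B$. Every red-blue pair is an edge of some empty triangle. So when $|R|=|B|=n$, at least one of the two mixed patterns occurs $\Omega(n^2)$ times. It has been conjectured that both do.

\begin{conjecture}[\cite{dfu,cdw}] \label{conj:RRB}
If $|B| \ge |R| = n \ge 2$, then $R \cup B$ spans $\Omega(n^2)$ empty red-red-blue triangles.
\end{conjecture}

To our knowledge, the best earlier results are the following.
\begin{itemize}
\item D\'{\i}az-B\'a\~nez, Fabila-Monroy, and Urrutia \cite{dfu} proved the bound $\Omega(n^{3/2})$ and posed the case $|B|=n$ of Conjecture~\ref{conj:RRB}. They deduced that $n$ red and $n$ blue points in general position in $\R^3$ span $\Omega(n^{5/2})$ empty tetrahedra with two vertices of each color, and conjectured $\Omega(n^3)$.
\item Chao, Dong, and Wu \cite{cdw} independently proved the bound $\Omega(n^{3/2})$ and posed Conjecture~\ref{conj:RRB} for all $|B| \ge n$.
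\end{itemize}

\paragraph{Our result.} From now on $|R| = n \ge 2$ and $|B| = m \ge 1$, and $\Nrrb$ is the number of empty red-red-blue triangles. We prove Conjecture~\ref{conj:RRB}, with no assumption on the relative sizes of $n$ and $m$.

\begin{theorem} \label{thm:main}
There is an absolute constant $c>0$ such that $\Nrrb \ge c\, n \cdot \min(n,m)$.
\end{theorem}

A construction in Section~\ref{sec:remarks} shows that this is tight, up to the value of $c$, for all $n$ and $m$. In that section we also derive the following corollary, whose case $d=3$, $i=2$ is the conjecture of \cite{dfu} on tetrahedra. General position in $\R^d$ means that no hyperplane contains $d+1$ of the points.

\begin{corollary} \label{cor:simplices}
Fix $d \ge 2$ and $1 \le i \le d$. As $n \to \infty$, every two-colored set in general position in $\R^d$ with at least $n$ points of each color spans $\Omega(n^d)$ empty $d$-simplices with exactly $i$ red vertices.
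\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}

Both \cite{dfu} and \cite{cdw} exploit sectors in which red points outnumber blue ones. Our plan is to grow such a sector by repeated doubling. We move its apex to one of the red points it contains, and find there a sector with twice as many red points and the same bound on the proportion of blue ones. A failed step can be charged to empty triangles, up to a small error term. If empty triangles are scarce, then a covering argument gives a starting position from which no step fails. We end with a sector of linear size, and this sector alone yields the required triangles.

Call a pair $(r,b) \in R \times B$ \emph{good} if it is an edge of an empty red-red-blue triangle. Let $g$ be the number of good pairs. Since $g \le 2\Nrrb$, it suffices to bound $g$ from below. For distinct $r,r' \in R$ and $b \in B$,
\begin{equation} \label{eq:good}
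\text{if no blue point lies inside the triangle $rr'b$, then $(r,b)$ is good.}
\end{equation}
Indeed, among the red points of the closed triangle other than $r$, one closest to the line $rb$ forms an empty triangle with $r$ and $b$. Our first lemma is a version for good pairs of the discrepancy argument in \cite[Lemma 2]{cdw} and \cite[Lemma 2.1]{dfu}.

\begin{lemma} \label{lem:discrepancy}
Let $U \subseteq R$ and $b \in B$. If $\conv(U \cup \{b\})$ contains at most $k$ blue points other than $b$, then $(u,b)$ is good for at least $|U|-k-1$ points $u \in U$.
\end{lemma}

\begin{proof}
We may assume $|U| \ge 2$. For $u \in U$, let $u'$ be the next point of $U$ counterclockwise around $b$. For all but at most one $u$, the angle from $u$ to $u'$ is less than $\pi$. The corresponding triangles $uu'b$ lie in $\conv(U \cup \{b\})$ and have disjoint interiors, so at most $k$ of them have a blue point inside. Apply \eqref{eq:good} to the others.
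\end{proof}

The apex will alternate between two subsets of $R$. We select them with the recursive partition of Willard \cite{willard}.

\begin{lemma} \label{lem:classes}
Let $a$ be a positive integer with $4^{60}a \le n$. There are $a$-point sets $X,Y \subset R$ with disjoint convex hulls such that at most $4 \cdot 10^{-8}a^2$ lines pass through two points of one set and meet the convex hull of the other.
\end{lemma}

\begin{proof}
By the ham sandwich theorem, any $4t$ points in general position can be split by two crossing lines so that each of the four open regions contains $t$ points. No line meets all four regions. Start with $4^{60}a$ red points and apply this recursively to depth $60$. We get $4^{60}$ sets of size $a$ with pairwise disjoint convex hulls, and every line meets at most $3^{60}$ of these hulls. Let $X,Y$ be a uniformly random pair of distinct sets. The expected number of lines as in the statement is at most
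\[
2\binom a2 \cdot \frac{3^{60}-1}{4^{60}-1} \le \Bigl(\frac34\Bigr)^{60}a^2 < 4 \cdot 10^{-8}a^2. \qedhere
\]
\end{proof}

Fix such $X$ and $Y$, and call them the two \emph{classes}. Choose coordinates so that the points of $R \cup B$ have distinct first coordinates, and those in $X$ are smaller than those in $Y$.

We now pass to the dual plane. A point $p=(p_1,p_2)$ becomes the graph of the function $p(t)=p_1t+p_2$, a line of slope $\lambda(p)=p_1$ that we also denote by $p$. Convex hulls and triangles always refer to the original plane. Any two lines $p,q \in R \cup B$ cross at a point $p \wedge q$, and no three are concurrent. The line $p$ \emph{passes above} the point $(t,y)$ if $p(t)>y$, and \emph{weakly above} if $p(t) \ge y$. Passing below is defined likewise. We will use three facts.
\begin{enumerate}[label=(D\arabic*), leftmargin=1.3cm]
\item \label{D:hull} Suppose every line of a set $S$ passes weakly above $z$ and weakly below $z'$. Then so does every $p \in \conv(S)$, and hence $p$ meets every connected set containing $z$ and $z'$.
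\item \label{D:triangle} Suppose $\lambda(q)$ and $\lambda(q')$ are on the same side of $\lambda(p)$, and $x$ lies inside the triangle $pqq'$. Then $\lambda(x)$ is on that side too, and $x \wedge p$ lies strictly between $q \wedge p$ and $q' \wedge p$. This holds because $x-p=\alpha(q-p)+\alpha'(q'-p)$ with $\alpha,\alpha'>0$.
\item \label{D:cross} The lines of one class all cross a given line $s$ of the other class in the same direction (all upward or all downward). So those meeting a segment $\sigma \subset s$ all pass weakly below one endpoint of $\sigma$, and all pass weakly above the other.
\end{enumerate}
The reflections of the dual plane in its two axes come from the maps $p \mapsto (-p_1,p_2)$ and $p \mapsto -p$ of the original plane. Each preserves our setting, after exchanging the names $X$ and $Y$. This is what ``by symmetry'' refers to below.

The good pairs produced by a failed step may be far from the place where the step failed. The next definition lets us charge the failure to them anyway. Let $Z$ be a class, $r,u \in Z$, and $b \in B$. Write $D_b(r,u)$ for the set of lines $x \in Z$ such that $\lambda(x)$ is strictly between $\lambda(u)$ and $\lambda(b)$, and $x \wedge b$ lies on the closed segment from $r \wedge b$ to $u \wedge b$. Call the crossing $r \wedge b$ \emph{heavy} if there is a nonempty \emph{witness} $W \subseteq Z$ with the following properties:
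\begin{enumerate}[label=(H\arabic*), leftmargin=1.3cm]
\item \label{H:good} for each $u \in W$, the pair $(u,b)$ is good and $\lambda(r)$ is strictly between $\lambda(u)$ and $\lambda(b)$;
\item \label{H:side} the points $u \wedge b$ with $u \in W$ are all to the left of $r \wedge b$, or all to its right;
\item \label{H:size} $\bigl|\bigcup_{u \in W} D_b(r,u)\bigr| \le 81|W|$.
\end{enumerate}

\begin{lemma} \label{lem:heavy}
There are at most $162g$ heavy crossings.
\end{lemma}

\begin{proof}
Fix $b \in B$ and a class $Z$. Let $H$ be the set of $r \in Z$ for which $r \wedge b$ has a witness on its right, and choose such a witness $W_r$ for each. Go through $H$ from left to right along $b$, and \emph{keep} $r$ if $W_r$ is disjoint from the witnesses of all lines kept so far.

For every $x \in H$ there is a kept line $r$, equal to $x$ or preceding it, such that $W_r \cap W_x$ contains some $u$. Then $x \wedge b$ lies on the segment from $r \wedge b$ to $u \wedge b$. By \ref{H:good} for $W_x$, the slope of $x$ is strictly between $\lambda(u)$ and $\lambda(b)$. Thus $x \in D_b(r,u)$, and \ref{H:size} gives
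\[
|H| \le \sum_{r \text{ kept}} 81|W_r| \le 81 \cdot \bigl|\{u \in Z : (u,b) \text{ is good}\}\bigr|.
\]
The same bound holds for witnesses on the left. Now sum over $b$ and $Z$.
\end{proof}

We \emph{mark} the following points of the dual plane: every crossing of two lines from the same class, every crossing $r \wedge b$ with $r \in X \cup Y$ and $(r,b)$ good, and every heavy crossing. The next lemma will start the doubling process.

\begin{lemma} \label{lem:cell}
Let $\cC$ be a bounded closed cell in the arrangement of the lines $X \cup Y$. If the boundary of $\cC$ has no marked point, then no blue line meets $\cC$.
\end{lemma}

\begin{proof}
No vertex of $\cC$ is marked, so its edges alternate between $X$ and $Y$. We claim that a blue line crossing an edge supported by $s \in Y$ has slope larger than $\lambda(s)$. Suppose not, and let $r \wedge s$ be an endpoint of the edge, where $r \in X$. Among the blue lines of slope less than $\lambda(s)$ that cross the edge, let $b$ cross it closest to $r \wedge s$. By \ref{D:triangle}, no blue point lies inside the triangle $srb$. Then $s \wedge b$ is marked by \eqref{eq:good}, a contradiction. By symmetry, a blue line crossing an edge supported by $r \in X$ has slope smaller than $\lambda(r)$.

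Now suppose that a blue line meets $\cC$. Its slope is smaller than all slopes in $Y$ or larger than all slopes in $X$, and by symmetry we assume the former. Among the blue lines that meet $\cC$ and have slope smaller than all slopes in $Y$, let $b$ have the largest slope. By the previous paragraph, the two edges crossed by $b$ are supported by lines $r,r' \in X$ with $\lambda(r),\lambda(r')>\lambda(b)$. By \ref{D:triangle}, a blue point $b'$ inside the triangle $brr'$ would give a line that meets $\cC$ and satisfies $\lambda(b)<\lambda(b')<\max\bigl(\lambda(r),\lambda(r')\bigr)$. The choice of $b$ rules this out. So $r \wedge b$ is marked by \eqref{eq:good}, a contradiction.
\end{proof}

We turn to the dual form of our sectors. For a positive integer $k$, a \emph{$k$-segment} is a closed segment $\sigma$ on a line $s \in X \cup Y$ that is met by
\begin{itemize}
\item exactly $80k$ lines of the class not containing $s$, which form a set denoted by $S(\sigma)$;
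\item at most $k$ lines of the class of $s$, other than $s$ itself;
\item at most $k$ blue lines.
\end{itemize}
Each $r \in S(\sigma)$ is the union of two closed rays starting at $r \wedge s$. Such a ray is an \emph{exit} of $\sigma$ if it is crossed by at least $5k$ lines of $S(\sigma)$ with slope smaller than $\lambda(r)$, and by at least $5k$ lines of $S(\sigma)$ with slope larger than $\lambda(r)$.

\begin{lemma} \label{lem:exits}
If $\sigma$ is a $k$-segment, then at least $40k$ lines of $S(\sigma)$ contain an exit.
\end{lemma}

\begin{proof}
Let $\sigma \subset s$ and $r \in S(\sigma)$. Sort the other lines of $S(\sigma)$ into four types, according to whether their slope is smaller or larger than $\lambda(r)$, and whether they pass above or below $r \wedge s$. The right ray of $r$ is crossed by the types (smaller, above) and (larger, below). The left ray is crossed by the types (smaller, below) and (larger, above).

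If neither ray is an exit, then one type from each pair has fewer than $5k$ lines. These two types share an attribute, so fewer than $10k$ lines have that attribute. By \ref{D:cross}, $r$ is then among the first $10k$ or the last $10k$ lines of $S(\sigma)$, either in the order of slopes or in the order along $\sigma$. This accounts for at most $40k$ of the $80k$ lines.
\end{proof}

The following lemma is the doubling step.

\begin{lemma} \label{lem:doubling}
Let $\tau$ be a closed initial segment of an exit of a $k$-segment $\sigma$. If $\tau$ contains at most $k$ marked points, then at most $2k$ blue lines meet $\tau$.
\end{lemma}

\begin{proof}
Let $\sigma \subset s$, let the exit lie on the line $r$ of class $Z$, and put $v=r \wedge s$. Suppose more than $2k$ blue lines meet $\tau$. Then at least $k+1$ of them miss $\sigma$. Let $b$ be any of the first $k+1$ such lines along $\tau$, counted from $v$. We show that $w=r \wedge b$ is heavy. This gives $k+1$ marked points on $\tau$, a contradiction.

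By symmetry, we may assume that the exit points to the right and that $b$ passes below all of $\sigma$. Then $\lambda(b)>\lambda(r)$. Let $\Gamma$ be the union of $\sigma$ and the segment $vw$ (see Figure~\ref{fig:doubling}). This set is connected. Every line of $Z \setminus \{r\}$ that meets $\tau$ does so at a marked point, and therefore
\begin{equation} \label{eq:Gamma}
\text{$\Gamma$ is met by at most $81k$ lines of $Z$, and by at most $2k$ blue lines other than $b$.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25]
\draw[red!80!black] (-0.8,0) -- (7.2,0) node[right] {$r$};
\draw[red!80!black] (-0.8,1.04) -- (7.2,0.64) node[right] {$u$};
\draw[red!80!black] (-0.8,1.348) -- (7.2,0.868);
\draw[red!80!black] (-0.8,1.656) -- (7.2,1.096);
\draw[red!80!black,dashed] (6.2,0.474) -- (-0.8,0.334) node[left] {$x$};
\draw[blue] (2.3,-1.19) -- (6.5,1.75) node[right] {$b$};
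\draw[line width=1.6pt] (-0.3,-1.2) -- (0.45,1.8);
\draw[line width=1.6pt] (0,0) -- (4,0);
\fill (0,0) circle (1.8pt) node[below right] {$v$};
\fill (4,0) circle (1.8pt) node[below right] {$w$};
\fill (0.45,1.8) circle (1.8pt) node[above] {$e$};
\fill (0.247,0.988) circle (1.8pt) node[below right] {\footnotesize $u \wedge s$};
\fill (5.067,0.747) circle (1.8pt);
\node at (-0.45,-0.75) {$\sigma$};
\end{tikzpicture}
\caption{The set $\Gamma$ (bold), three lines of $U$, and a line $x \in D_b(r,u)$.}
\label{fig:doubling}
\end{figure}

Let $U$ consist of the lines of $S(\sigma)$ that have slope smaller than $\lambda(r)$ and cross $r$ to the right of $w$. At least $5k$ lines of $S(\sigma)$ with smaller slope cross the exit, and at most $k$ of them meet $\tau$. So $|U| \ge 4k$. Each $u \in U$ passes above $w$ and satisfies $\lambda(u)<\lambda(r)<\lambda(b)$. Hence $u \wedge b$ lies to the right of $w$.

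By \ref{D:cross}, all lines of $S(\sigma)$ pass weakly below an endpoint $e$ of $\sigma$. Thus every line of $U \cup \{b\}$ passes weakly above $w$ and weakly below $e$. By \ref{D:hull} and \eqref{eq:Gamma}, $\conv(U \cup \{b\})$ contains at most $2k$ blue points other than $b$. Lemma~\ref{lem:discrepancy} shows that $W=\{u \in U : (u,b) \text{ is good}\}$ satisfies
\[
|W| \ge 4k-2k-1 \ge k.
\]
We have already verified \ref{H:good} and \ref{H:side} for $W$.

To verify \ref{H:size}, take $u \in W$ and $x \in D_b(r,u)$. The line $x$ has smaller slope than $b$ and meets $b$ between $w$ and $u \wedge b$. So it passes weakly above $w$ and weakly below $u \wedge b$. Since $\lambda(x)>\lambda(u)$, it also passes below every point of $u$ to the left of $u \wedge b$. The point $u \wedge s \in \sigma$ is such a point, because $b$ passes below it and $\lambda(b)>\lambda(u)$. Hence $x$ meets $\Gamma$. By \eqref{eq:Gamma}, the union in \ref{H:size} has at most $81k \le 81|W|$ elements, and so $w$ is heavy.
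\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A red-red-blue triangle of least area is empty, so $\Nrrb \ge 1$. By decreasing $c$, we may therefore assume $n \ge 2000 \cdot 4^{60}$. Let $K$ be the largest number in $\{1,2,4,\dots\}$ with $2000 \cdot 4^{60}K \le n$, and take the classes $X,Y$ from Lemma~\ref{lem:classes} with $a=2000K$. As $K=\Omega(n)$, it is enough to prove
\begin{equation} \label{eq:goal}
g \ge \frac{K \cdot \min(K,m)}{400}.
\end{equation}

For a point $z$ of the dual plane and a class $Z$, let $h_Z(z)$ be the number of lines of $Z$ that pass (strictly) below $z$. The \emph{address} of $z$ is $\bigl(h_X(z),h_Y(z)\bigr)$. We measure distances between addresses in the maximum norm. Addresses have the following properties.
\begin{enumerate}[label=(A\arabic*), leftmargin=1.3cm]
\item \label{A:exist} Every $(i,j) \in \{0,\dots,a-1\}^2$ is the address of a crossing $r \wedge s$ with $r \in X$ and $s \in Y$. Indeed, the $(i+1)$-th smallest value $r(t)$ over $r \in X$ and the $(j+1)$-th smallest value $s(t)$ over $s \in Y$ are continuous in $t$. Their difference has opposite signs near $-\infty$ and $+\infty$, so they agree somewhere.
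\item \label{A:move} If $z,z'$ lie on a line $p$, then $|h_Z(z)-h_Z(z')|$ is at most the number of lines of $Z \setminus \{p\}$ that meet the segment $zz'$.
\item \label{A:room} If $z$ lies on a line $p$ of one class and $Z$ is the other class, then each closed ray of $p$ starting at $z$ meets at least $\min\bigl(h_Z(z),a-h_Z(z)\bigr)$ lines of $Z$. This follows from \ref{D:cross}.
\item \label{A:cell} Any two points of a closed cell in the arrangement of $X \cup Y$ have addresses within distance $2$, as no three lines are concurrent. If the interior of the cell has its address in $[1,a-1]^2$, then the cell is bounded, because it lies between two lines of $X$ and between two lines of $Y$.
\item \label{A:marked} At most $163g+0.16K^2$ marked points have addresses in $[1,a-1]^2$. Indeed, if a crossing of two lines from one class has such an address, then the line through the two original points meets the convex hull of the other class. By Lemma~\ref{lem:classes}, there are at most $0.16K^2$ such crossings. By Lemma~\ref{lem:heavy}, there are at most $g+162g$ marked points of the other two kinds.
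\end{enumerate}

Let $O$ be the set of lattice points in $[500K,1500K]^2$. For $o \in O$ and $k \in \{1,2,4,\dots,K\}$, let $Q(o,k)$ be the square of lattice points within distance $320k$ of $o$. It is contained in $[180K,a-180K]^2$. Call $Q(o,k)$ \emph{crowded} if at least $k^2$ marked points have their addresses in it.

\medskip
\noindent\textsc{Case 1:} \emph{Every $o \in O$ is the center of a crowded square.} We use Vitali's covering argument, as in the usual proof of the Hardy--Littlewood maximal inequality. Go through the crowded squares from largest to smallest, keeping a square if it is disjoint from those kept before. Let $Q(o_1,k_1),\dots,Q(o_\ell,k_\ell)$ be the kept squares. Each crowded square meets a kept square that is at least as large. So each $o \in O$ is within distance $640k_i$ of some $o_i$, and
\[
10^6K^2 \le |O| \le \sum_{i=1}^{\ell}(1280k_i+1)^2 \le 1281^2\sum_{i=1}^{\ell}k_i^2.
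\]
The kept squares are disjoint and crowded, so \ref{A:marked} gives $163g+0.16K^2 \ge \sum_i k_i^2 \ge 0.6K^2$. Hence $g \ge K^2/400$, which implies \eqref{eq:goal}.

\medskip
\noindent\textsc{Case 2:} \emph{Some $o \in O$ is the center of no crowded square.} We show by induction that for every $k \in \{1,2,4,\dots,K\}$ there is a $k$-segment all of whose points have addresses within distance $160k$ of $o$.
\begin{itemize}
\item For $k=1$, use \ref{A:exist} to find a crossing $r \wedge s$ with address $o$, where $r \in X$ and $s \in Y$. Walk from it along $s$, and stop as soon as the walk has met either $80$ lines of $X$ (counting $r$) or a marked point. The walk stops by \ref{A:room}, and its addresses stay within distance $80$ of $o$ by \ref{A:move}. No marked point has its address in $Q(o,1)$. So the walk meets exactly $80$ lines of $X$ and no line of $Y \setminus \{s\}$. By \ref{A:cell}, each closed cell that touches the walk is bounded and contains no marked point. By Lemma~\ref{lem:cell}, no blue line meets the walk, which is therefore a $1$-segment.

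\item Suppose $\sigma \subset s$ is such a $k$-segment and $k<K$. By Lemma~\ref{lem:exits}, it has $40k$ exits on distinct lines. Walk along each of them from its starting point, and stop as soon as the walk has met either $160k$ lines of the class of $s$ (counting $s$) or $k+1$ marked points. Each walk stops by \ref{A:room}. By \ref{A:move}, its addresses stay within distance $160k$ of the starting address, and hence within distance $320k$ of $o$.

A point lies on at most two of the walks. If every walk contained $k+1$ marked points, then at least $20k(k+1)$ marked points would have addresses in $Q(o,k)$, and this square would be crowded. So some walk $\tau$ contains at most $k$ marked points. It meets exactly $160k$ lines of the class of $s$, and at most $k$ other lines of its own class. By Lemma~\ref{lem:doubling}, it meets at most $2k$ blue lines. Thus $\tau$ is the required $2k$-segment.
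\end{itemize}

Let $\sigma$ be the resulting $K$-segment and put $S=S(\sigma)$. By \ref{D:hull} and \ref{D:cross}, every blue point in $\conv(S)$ gives a line that meets $\sigma$, so there are at most $K$ such points. We finish as in \cite[Lemma 2.1]{dfu}. List the blue points as $b_1,\dots,b_m$ in nondecreasing order of distance from $\conv(S)$. A point of $\conv(S \cup \{b_j\})$ other than $b_j$ either lies in $\conv(S)$ or is strictly closer to $\conv(S)$ than $b_j$ is. So for $j \le \min(K,m)$, this hull contains at most $2K$ blue points other than $b_j$. By Lemma~\ref{lem:discrepancy},
\[
g \ge (80K-2K-1) \cdot \min(K,m).
\]
This implies \eqref{eq:goal} and completes the proof.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

\paragraph{Tightness.} For all $n$ and $m$ there is a configuration with $\Nrrb \le (n-1) \cdot \min(n-1,m)$. Take the red points $r_i=(i,i^2)$ for $1 \le i \le n$. Let $z=(0,-L)$, where $L$ is so large that $r_j$ lies inside the triangle $zr_ir_\ell$ whenever $i<j<\ell$. This remains true when $z$ is replaced by any point of a small disk around $z$, and we put all blue points in that disk.

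For each $i \le \min(n-1,m)$, place a blue point $b_i$ inside the triangle $zr_ir_{i+1}$. Place each remaining blue point $b$ so close to $z$ that the triangle $br_ir_{i+1}$ has $b_i$ inside for every $i$. These conditions are open, so general position can be ensured. Every empty red-red-blue triangle then has the form $b_ir_jr_{j+1}$, which gives the stated bound.

\paragraph{Higher dimensions.} Corollary~\ref{cor:simplices} follows by iterating the central projection used in \cite[Theorem 2.2]{dfu}. Its order is also optimal, since there are $2n$-point sets in general position in $\R^d$ with $O(n^d)$ empty simplices in total \cite{barany_furedi}.

\begin{proof}[Proof of Corollary~\ref{cor:simplices}]
Exchanging the colors if necessary, we may assume $i \ge 2$. The case $d=2$ is then Theorem~\ref{thm:main}, and we use induction for $d \ge 3$. Choose coordinates so that all points have distinct heights. Take a horizontal hyperplane $\Pi$ that avoids the points and has at least $\lfloor n/2 \rfloor$ red points on each side. We may assume that at least $n/2$ blue points lie above $\Pi$.

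For a red point $p$ below $\Pi$, project all points higher than $p$ from $p$ onto $\Pi$. The image is in general position in $\Pi$ and has at least $\lfloor n/2 \rfloor$ points of each color. By induction, it spans $\Omega(n^{d-1})$ empty $(d-1)$-simplices with exactly $i-1$ red vertices. Each lifts to an empty $d$-simplex with exactly $i$ red vertices and with lowest vertex $p$. Summing over $p$ proves the corollary.
\end{proof}

\paragraph{The constant.} Our value of $c$ is tiny, mainly because of Lemma~\ref{lem:classes}, and we have not tried to optimize it. This leaves the following question.

\begin{question}
What is the largest $c$ such that any $n$ red and $n$ blue points in general position in the plane span at least $\bigl(c-o(1)\bigr)n^2$ empty red-red-blue triangles?
\end{question}

\end{document}
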